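\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\torus}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pbold}{{\mathbb P}}
\newcommand{\Ebold}{{\mathbb E}}

\title{The triangle condition on finite tori: \\ a proof by ladder diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Borgs, Chayes, van der Hofstad, Slade and Spencer proved that bond
percolation on a finite torus obeys the triangle condition whenever the random
walk on the torus obeys a corresponding condition. We give a short proof of
their theorem, under the same hypotheses and with slightly smaller constants.
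In place of the Hara--Slade lace expansion we use an expansion obtained by
exploring a cluster in a fixed order. It involves neither pivotal bonds nor
double connections, and each of its terms is bounded by a single ladder
diagram. The only result of percolation theory used without proof is the BK
inequality.
\end{abstract}

\noindent
{\bf Subject classifications}: 60K35, 82B43, 05C80

\smallskip\noindent
{\bf Keywords}: percolation, triangle condition, infrared bound, lace
expansion, ladder diagram

\section{Introduction and results}

\subsection{Introduction}

The triangle condition of Aizenman and Newman \cite{AN84} is the standard
criterion for mean-field behaviour in percolation. Borgs, Chayes, van der
Hofstad, Slade and Spencer \cite{BCHSS1} formulated a version for finite
transitive graphs, and deduced from it that critical clusters have the same
order of size as on the complete graph. The main theorem of their second paper
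\cite{BCHSS2} reduces this condition, on any torus, to an estimate for random
walk. That one theorem covers the $n$-cube, the Hamming graphs and the periodic
approximations to high-dimensional lattices.

The proof in \cite{BCHSS2} rests on the lace expansion of Hara and Slade
\cite{HS90}, which cuts a connection at its pivotal bonds. Much of its length
is due to the diagrams that this produces, and to the form of the resulting
equation for the two-point function. In this paper we prove the theorem with a
different expansion, for which both are simpler.

\subsection{Percolation on a torus}

Let $\torus=(\Z_r)^n$ with $r\geq 2$ and $n\geq 1$, and let $V=r^n$. We fix any
set of bonds that makes $\torus$ a connected graph and is invariant under
translations and under $x\mapsto -x$. Let $\Omega$ be the degree, and let
\[
    D(x)=\Omega^{-1} I[\{0,x\}\text{ is a bond}],
\]
where $I$ denotes an indicator. Bonds are occupied independently with
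probability $p$. The cluster $C(x)$ is the set of vertices joined to $x$ by
occupied paths, including $x$ itself. The \emph{two-point function},
\emph{susceptibility} and \emph{triangle diagram} are
\begin{gather*}
    \tau_p(x,y)=\Pbold_p(y\in C(x)), \qquad \chi(p)=\sum_{y}\tau_p(0,y),\\
    \nabla_p(x,y)=\sum_{u,v}\tau_p(x,u)\tau_p(u,v)\tau_p(v,y).
\end{gather*}
The function $\chi$ increases from $\chi(0)=1$ to $\chi(1)=V$. Following
\cite{BCHSS1}, for a given parameter $\lambda$ the \emph{critical threshold}
$p_c$ is defined by $\chi(p_c)=\lambda V^{1/3}$.

We usually omit the subscript $p$, and we identify a translation-invariant
function $g(x,y)$ with $g(y-x)$. Throughout the paper,
\begin{equation}\label{e:notation}
    \delta(x)=\delta_{0,x},\qquad s=p\Omega,\qquad J=sD,\qquad t=\tau-\delta .
\end{equation}
The functions $\tau$, $J$ and $t$ are nonnegative and even. Also $J\leq t$,
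since neighbours are connected with probability at least $p$.

\subsection{Fourier analysis}

For $k$ in the dual group $\torus^*=\frac{2\pi}{r}\torus$, let
$\hat g(k)=\sum_x g(x)e^{ik\cdot x}$. The convolution
$(g*h)(x)=\sum_y g(y)h(x-y)$ has transform $\hat g\hat h$. We write $g^{*m}$
for a convolution power, so that $\nabla=\tau^{*3}$. On $\torus^*$ we use the
norms
\[
    \|\hat g\|_q=\Big(\frac1V\sum_{k\in\torus^*}|\hat g(k)|^q\Big)^{1/q}.
\]
By Fourier inversion, $|g(x)|\leq\|\hat g\|_1$, with equality at $x=0$ when
$\hat g\geq 0$. Finally, we set
\[
    w_k(x)=1-\cos(k\cdot x),\qquad \psi(k)=1-\hat D(k)=\sum_x w_k(x)D(x).
\]
Since the graph is connected, $0<\psi(k)\leq 2$ for $k\neq 0$.

\subsection{Main result}

The hypothesis on the random walk is \cite[Assumption~1.1]{BCHSS2}.

\begin{ass}\label{ass-rw}
The number $\beta>0$ satisfies
\begin{equation}\label{e:rw}
    \max_{x\in\torus}D(x)\leq\beta
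    \qquad\text{and}\qquad
    \frac1V\sum_{k\in\torus^*:\,k\neq 0}\frac{\hat D(k)^2}{[1-\hat D(k)]^3}
    \leq\beta .
\end{equation}
\end{ass}

\begin{theorem}[The triangle condition]\label{thm-tc}
Let $\beta_0=10^{-12}$. For any $r$, $n$ and bond set as above, suppose that
$\lambda^3\leq\beta_0$ and that Assumption~\ref{ass-rw} holds with
$\beta\leq\beta_0$. Then, for all $p\leq p_c$ and $x,y\in\torus$,
\begin{equation}\label{e:main}
    \nabla_p(x,y)\leq\delta_{x,y}+11\beta+7\,\frac{\chi(p)^3}{V}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.3]{BCHSS2}, in which $\beta_0$ is an unspecified
absolute constant and the coefficients are $13$ and $10$. The verification of
Assumption~\ref{ass-rw} for particular tori is a separate computation, for which
we refer to \cite[Section~2]{BCHSS2}.

\subsection{Discussion}

\subsubsection{Comparison with the original proof}

The only earlier proof that we know of in this generality is that of
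\cite{BCHSS2}. The later accounts of its method in \cite{HH17,HHS08,Slad06}
retain the Hara--Slade expansion and its diagrams. Our proof is simpler at each
of the three stages.

\begin{enumerate}
\item \emph{The expansion.} It is the iteration of one identity,
Lemma~\ref{lem-id}, which comes from listing the pieces of a cluster in order.
Pivotal bonds, double connections and cutting bonds play no part.

\item \emph{The diagrams.} The $N$th term in \cite{BCHSS2} is bounded by
$2^{N-1}$ diagrams. Weighting them produces a further diagram $H_p$, which
requires its own estimate of a triple Fourier sum. Here the $N$th term is
bounded by one ladder, and $H_p$ does not arise.

\item \emph{The analysis.} The Hara--Slade expansion gives
$\hat\tau=(1+\hat\Pi)/(1-\hat J[1+\hat\Pi])$, whereas ours gives
$1/\hat\tau=1-\hat J-\hat\Pi$, with a different $\Pi$. We apply the bootstrap
to a norm of $\Pi$ itself. This removes the comparison with a random walk of
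adjusted mass, the bootstrap hypothesis on second differences of $\hat\tau$,
and the discrete product and quotient rules needed to improve that hypothesis.
\end{enumerate}

We estimate $\Pi$ only as accurately as Theorem~\ref{thm-tc} requires, and we
do not reprove the supplementary asymptotic formula for $\hat\tau$ in
\cite[Section~6]{BCHSS2}.

\subsubsection{Other approaches}

Van der Hofstad and Nachmias \cite{HN17} prove the triangle condition without
an expansion, under conditions involving the mixing time of non-backtracking
walk. These hold on the $n$-cube, but not on large tori of fixed dimension. For
spread-out percolation on $\Z^n$ with $n>6$, proofs without the lace expansion
were given by Duminil-Copin and Panis \cite{DP24} and by Duminil-Copin, Markar,
Panis and Slade \cite{DMPS26}. Blanc-Renaudie \cite{Blan26} studies percolation
on $\Z^n$ by approximating connections with a Markov chain of clusters. These
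three papers use the geometry of $\Z^n$ and have constants that depend on $n$,
and \cite{DMPS26} gives up an $\varepsilon$ in the decay exponent. They do not
yield Theorem~\ref{thm-tc}, where nothing is known about the graph beyond
\eqref{e:rw}. The simplified convergence proofs in \cite{BHK18,Slad22} concern
weakly self-avoiding walk, and leave its expansion unchanged.

\subsubsection{Sources of the ideas}

The closest precursor of Lemma~\ref{lem-id} is the reversed Simon--Lieb
inequality of \cite[Section~2]{DP24}. Its proof also conditions on the cluster
of a vertex within a set and examines the exits from that cluster. There,
multiple exits are handled by a second-moment bound, and the outcome is an
inequality with two error diagrams. Ordering the exits gives instead an exact
identity, which can be iterated to all orders. To our knowledge, the resulting
expansion and its ladder bound are new.

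The other ingredients are borrowed. Conditioning on a cluster and the
tree-graph bound come from \cite{AN84}. The lace expansion originates in
\cite{BS85}, and the repeated replacement of a restricted two-point function by
an unrestricted one is the scheme of \cite{HS90}. The continuity argument goes
back to \cite{Slad87}, and an emphasis on the convolution inverse of the
two-point function can be found in \cite{BHK18}. From \cite{BCHSS2} we take the
weight $w_k$ and its distribution along a diagram, the extraction of two random
walk steps from the triangle, and the identity \eqref{e:second}, which is
Lemma~5.3 there. We prove all that we use of these.

\subsection{Organization}

Section~\ref{sec-exp} derives the expansion, and Section~\ref{sec-diag} bounds
its terms. Neither uses Assumption~\ref{ass-rw}. Section~\ref{sec-anal} shows
that the expansion converges for $p\leq p_c$ and proves Theorem~\ref{thm-tc}.

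\section{The expansion}\label{sec-exp}

\subsection{Exploring a cluster in order}

For $A\subset\torus$, let $C^A(x)$ be the cluster of $x$ after the vertices of
$A$ and their bonds have been deleted, with $C^A(x)=\varnothing$ if $x\in A$.
Let $\tau^A(x,y)=\Pbold(y\in C^A(x))$.

Fix a total order on $\torus$. Given $x$ and $A$, we explore $C(x)$ first as far
as is possible without entering $A$, and then from each point of entry into $A$
in turn. Thus we define
\begin{equation}\label{e:SU}
\begin{split}
    S&=C^A(x),\\
    U&=\{a\in A:\ a=x,\text{ or an occupied bond joins $a$ to }S\},\\
    S_a&=S\cup\bigcup_{a'\in U:\,a'<a}C^S(a').
\end{split}
\end{equation}
The set $S_a\subset C(x)$ consists of the vertices found before the turn of
$a$. If $x\in A$, then $U=\{x\}$ and $S=S_x=\varnothing$.

\begin{lemma}\label{lem-id}
For all $x,y\in\torus$ and $A\subset\torus$,
\begin{equation}\label{e:id}
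    \tau(x,y)=\tau^A(x,y)+\sum_{a\in\torus}\sum_{B\subset\torus}
    \Pbold(a\in U,\,S_a=B)\,\tau^B(a,y).
\end{equation}
\end{lemma}

\begin{proof}
This is trivial if $x\in A$, so let $x\notin A$. Every occupied bond that leaves
$S$ ends in $U$. By considering the last exit from $S$ of an occupied path, we
see that $C(x)\setminus S=\bigcup_{a\in U}C^S(a)$. Any two sets in this union
are equal or disjoint. If $C^S(a)$ equals an earlier one, then $a\in S_a$ and
$C^{S_a}(a)=\varnothing$. Otherwise $C^{S_a}(a)=C^S(a)$. Hence
\[
    I[y\in C(x)]=I[y\in S]+\sum_{a,B}I[a\in U,\,S_a=B]\,I[y\in C^B(a)].
\]
In a configuration with $S_a=B$, changing bonds that have no endpoint in $B$
alters neither $S$, nor $U$, nor any $C^S(a')$ with $a'\in U$ and $a'<a$. So
the event $\{a\in U,\,S_a=B\}$ is determined by the bonds that touch $B$. The
event $\{y\in C^B(a)\}$ is determined by the other bonds. The two events are
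therefore independent, and \eqref{e:id} follows on taking expectations.
\end{proof}

Terms with $a\in B$ vanish in \eqref{e:id}. The identity therefore remains true
when $\Pbold(a\in U,\,S_a=B)$ is replaced by
\begin{equation}\label{e:Q}
    Q(x,A;a,B)=\Pbold(a\in U,\,S_a=B)\,I[a\notin B].
\end{equation}

\subsection{Derivation of the expansion}

To start, take $x=0$ and $A=\torus\setminus\{0\}$ in \eqref{e:SU}, and for this
choice let $\nu_0(a,B)=\Pbold(a\in U,\,S_a=B)$. Here $S=\{0\}$, and $a\in U$
means that $\{0,a\}$ is an occupied bond. The set $S_a$ does not depend on that
bond, so $\nu_0(a,B)=J(a)\Pbold(S_a=B)$. Since $S_a\subset C(0)$, it follows
that
\begin{equation}\label{e:nu0}
    \sum_B\nu_0(a,B)=J(a),\qquad \sum_{B:\,B\ni b}\nu_0(a,B)\leq J(a)\tau(0,b).
\end{equation}
For $N\geq 0$, we define the nonnegative functions
\begin{gather}
    \nu_{N+1}(a,B)=\sum_{x,A}\nu_N(x,A)\,Q(x,A;a,B),\label{e:nu}\\
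    \Pi^{(N)}(x)=\sum_A\nu_N(x,A),\qquad
    R_N(y)=\sum_{x,A}\nu_N(x,A)\,\tau^A(x,y).\nonumber
\end{gather}
In particular $\Pi^{(0)}=J$. For the starting choice of $x$ and $A$,
Lemma~\ref{lem-id} reads $\tau=\delta+R_0$. Multiplying \eqref{e:id} by
$\nu_N(x,A)$ and summing over $x$ and $A$ gives
\begin{equation}\label{e:rec}
    \Pi^{(N)}*\tau=R_N+R_{N+1}.
\end{equation}
Thus $0\leq R_N\leq\Pi^{(N)}*\tau$, and the case $N=0$ is the familiar bound
\begin{equation}\label{e:onestep}
    \tau\leq\delta+J*\tau .
\end{equation}
Repeated use of \eqref{e:rec} gives, for each $M\geq 1$,
\[
    \tau=\delta+\sum_{N=0}^{M-1}(-1)^N\,\Pi^{(N)}*\tau+(-1)^M R_M .
\]
If $\sum_N\sum_x\Pi^{(N)}(x)<\infty$, then $R_M\to 0$ and we obtain the
expansion
\begin{equation}\label{e:expansion}
    \tau=\delta+(J+\Pi)*\tau,\qquad
    \Pi=\sum_{N=1}^\infty(-1)^N\,\Pi^{(N)}.
\end{equation}

\section{Diagrammatic estimates}\label{sec-diag}

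In this section we bound $\Pi^{(N)}$ in terms of
\[
    T=\max_{x}\big[\tau^{*3}(x)-\delta(x)\big]
    \qquad\text{and}\qquad
    W_k=(w_k\tau)*\tau .
\]
Note that $T$ is the quantity to be estimated in Theorem~\ref{thm-tc}.

\begin{prop}\label{prop-diag}
For $N\geq 1$ and $k\in\torus^*$,
\begin{align}
    \sum_y\Pi^{(N)}(y)&\leq T^N,\label{e:PiN}\\
    \sum_y w_k(y)\Pi^{(N)}(y)&\leq sN^2\,T^{N-1}\max_x W_k(x).\label{e:PiNw}
\end{align}
For $N=1$ we also have
\begin{equation}\label{e:Pi1w}
    \sum_y w_k(y)\Pi^{(1)}(y)\leq (J*W_k)(0).
\end{equation}
\end{prop}

\subsection{The ladder}

We use the BK inequality \cite{BK85} (see also \cite[Section~2.3]{Grim99}) in
the following form: the probability that there are pairwise bond-disjoint
occupied paths from $x_j$ to $y_j$, for $j=1,2,3$, is at most
$\prod_j\tau(x_j,y_j)$. Paths of length zero are allowed.

\begin{lemma}\label{lem-Q}
For all $x,a,b\in\torus$ and $A\subset\torus$,
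\begin{align}
    \sum_B Q(x,A;a,B)&\leq I[a\in A]\,\tau(x,a),\label{e:Q1}\\
    \sum_{B:\,B\ni b}Q(x,A;a,B)
    &\leq I[a\in A]\sum_z\tau(x,z)\,t(z,a)\,\tau(z,b).\label{e:Q2}
\end{align}
\end{lemma}

\begin{proof}
The first bound holds because $U\subset A\cap C(x)$. The left side of
\eqref{e:Q2} is the probability that $a\in U\setminus S_a$ and $b\in S_a$. On
this event $a\in A$, and by \eqref{e:SU} there is a self-avoiding occupied path
from $x$ to $b$ inside $S_a$. Follow an occupied path from $a$ towards $x$ until
it first meets this path, at a vertex $z$. Then $z$ is joined to $x$, $a$ and
$b$ by bond-disjoint occupied paths, and $z\neq a$ because $z\in S_a$. Now apply
the BK inequality and sum over $z\neq a$.
\end{proof}

Define $\rho_0(z,x)=\delta(z)J(x)$ and, for $N\geq 1$,
\begin{equation}\label{e:rho}
    \rho_N(z',x')=t(z',x')\sum_{z,x}\rho_{N-1}(z,x)\,\tau(z,x')\,\tau(x,z').
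\end{equation}
We claim that, for $N\geq 0$,
\begin{equation}\label{e:claim}
    \sum_{B:\,B\ni b}\nu_N(a,B)\leq\sum_z\rho_N(z,a)\,\tau(z,b).
\end{equation}
For $N=0$ this is \eqref{e:nu0}. For $N\geq 1$, \eqref{e:nu} and \eqref{e:Q2}
bound the left side by
\[
    \sum_{x,z'}\Big[\sum_{A:\,A\ni a}\nu_{N-1}(x,A)\Big]
    \tau(x,z')\,t(z',a)\,\tau(z',b).
\]
By induction the bracket is at most $\sum_z\rho_{N-1}(z,x)\tau(z,a)$, and then
\eqref{e:rho} gives \eqref{e:claim}. The same step with \eqref{e:Q1} in place of
\eqref{e:Q2} shows that, for $N\geq 1$,
\[
    \Pi^{(N)}(y)\leq\sum_{z,x}\rho_{N-1}(z,x)\,\tau(z,y)\,\tau(x,y).
\]

Each application of \eqref{e:rho} extends two rails by a factor $\tau$ apiece,
and joins their new ends by a rung $t$. Since $t$ is symmetric, we may name the
vertices on one rail $u_j$ and those on the other $v_j$, to get
\begin{equation}\label{e:ladder}
    \Pi^{(N)}(y)\leq\sum J(v_0)
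    \prod_{j=1}^{N}\tau(u_{j-1},u_j)\,\tau(v_{j-1},v_j)
    \prod_{j=1}^{N-1}t(u_j,v_j).
\end{equation}
Here $u_0=0$ and $u_N=v_N=y$, and the sum is over the remaining $u_j$ and $v_j$.
See Figure~\ref{fig-ladder}.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{1.1pt}
\begin{picture}(230,76)
\put(20,58){\line(1,0){120}}
\put(20,18){\line(1,0){120}}
\put(140,58){\line(3,-1){60}}
\put(140,18){\line(3,1){60}}
\multiput(20,18)(0,4){11}{\circle*{1}}
\multiput(20,18)(60,0){3}{\circle*{4}}
\multiput(20,58)(60,0){3}{\circle*{4}}
\put(200,38){\circle*{4}}
\put(17,5){$0$}\put(76,6){$u_1$}\put(136,6){$u_2$}
\put(16,65){$v_0$}\put(76,65){$v_1$}\put(136,65){$v_2$}
\put(206,36){$y$}
\put(8,35){$J$}\put(85,35){$t$}\put(145,35){$t$}
\linethickness{1.4pt}
\put(80,18){\line(0,1){40}}
\put(140,18){\line(0,1){40}}
\end{picture}
\end{center}
\caption{The ladder \eqref{e:ladder} for $N=3$. Each unlabelled line is a factor
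$\tau$.}
\label{fig-ladder}
\end{figure}

\subsection{Proof of Proposition~\ref{prop-diag}}

Let $\sigma=\tau*\tau$. Since $J\leq t$ and $\sigma\geq\delta$,
\begin{equation}\label{e:cell}
    J*\sigma\leq t*\sigma=\tau^{*3}-\sigma\leq T.
\end{equation}
We sum \eqref{e:ladder} over $y$, and change variables to $h_j=u_j-u_{j-1}$ and
$d_j=v_j-u_j$, so that $d_N=0$. The $j$th pair of rail factors becomes
$\tau(h_j)\tau(d_{j-1}-d_j-h_j)$, whose sum over $h_j$ is
$\sigma(d_{j-1}-d_j)$. Therefore
\begin{equation}\label{e:chain}
    \sum_y\Pi^{(N)}(y)\leq\sum_{d_0,\ldots,d_{N-1}}
    J(d_0)\,\sigma(d_0-d_1)\prod_{j=1}^{N-1}t(d_j)\,\sigma(d_j-d_{j+1}).
\end{equation}
We sum over $d_0,d_1,\ldots,d_{N-1}$ in this order, bounding each sum by $T$
with \eqref{e:cell}. This proves \eqref{e:PiN}.

For the weighted sums, note that $w_k(y)=\frac12|1-e^{ik\cdot y}|^2$ and
$y=h_1+\cdots+h_N$. By the triangle and Cauchy--Schwarz inequalities,
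\[
    w_k(y)\leq N\sum_{m=1}^N w_k(h_m).
\]
The effect of the weight $w_k(h_m)$ on \eqref{e:chain} is to replace
$\sigma(d_{m-1}-d_m)$ by $W_k(d_{m-1}-d_m)$. For $N=1$ this gives
\eqref{e:Pi1w}. In general we bound this factor by its maximum, which breaks the
chain in two. We then sum over $d_m,\ldots,d_{N-1}$ in increasing order of
index, and over $d_{m-1},\ldots,d_1$ in decreasing order. Each of these $N-1$
sums is at most $T$, and what remains is $\sum_{d_0}J(d_0)=s$. There are $N$
values of $m$, so \eqref{e:PiNw} follows. \qed

\section{Analysis of the expansion}\label{sec-anal}

From now on the hypotheses of Theorem~\ref{thm-tc} are in force. Since
$\chi(p_c)<V$, we have $p_c<1$.

\subsection{The bootstrap argument}

We first define $\Pi$ in a way that does not presuppose convergence. For $p<1$,
\[
    \hat\tau(k)=\frac1V\sum_{x,y}\tau(x,y)e^{ik\cdot(y-x)}
    =\frac1V\,\Ebold\sum_{\text{clusters }C}\Big|\sum_{x\in C}e^{ik\cdot x}\Big|^2>0,
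\]
where the inequality is strict because all bonds are vacant with positive
probability. So there is a unique function $\Pi=\Pi_p$ such that
\begin{equation}\label{e:F}
    F(k):=\frac1{\hat\tau(k)}=1-\hat J(k)-\hat\Pi(k)\qquad(k\in\torus^*).
\end{equation}
It is real and even, it depends continuously on $p\in[0,1)$, and it vanishes at
$p=0$. Taking the Fourier transform of \eqref{e:expansion} shows that it equals
the series given there, whenever that series converges absolutely. Let
\begin{equation}\label{e:f}
    f(p)=\max\Big\{\sum_x|\Pi(x)|,\ \
    \max_{k\neq 0}\frac1{\psi(k)}\sum_x w_k(x)|\Pi(x)|\Big\}.
\end{equation}
Then $f$ is continuous on $[0,p_c]$ and $f(0)=0$. We will show that
\begin{equation}\label{e:boot}
    p\leq p_c\ \text{ and }\ f(p)\leq\tfrac1{20}
    \qquad\Longrightarrow\qquad f(p)\leq\tfrac1{40}.
\end{equation}
The next proposition, proved in Section~\ref{sec-pf}, supplies the input for
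Proposition~\ref{prop-diag}.

\begin{prop}\label{prop-f}
Let $p\leq p_c$ and $f(p)\leq\frac1{20}$. Then $s\leq\frac{21}{20}$, and for all
$k\in\torus^*$,
\begin{align}
    T&\leq 11\beta+7\chi(p)^3/V,\label{e:T}\\
    \|\hat J\hat\tau\|_3^3&\leq\tfrac32\big(\beta+\chi(p)^3/V\big),\label{e:Jtau}\\
    \|\widehat{w_k\tau}\|_{3/2}&\leq 50\,\psi(k)\,\|\hat\tau\|_3^2.\label{e:wtau}
\end{align}
\end{prop}

\subsection{The improved bound on $f(p)$}

We now deduce \eqref{e:boot}. Suppose that $p\leq p_c$ and $f(p)\leq\frac1{20}$.
Since $\chi(p)^3/V\leq\lambda^3\leq\beta_0$, Proposition~\ref{prop-f} gives
\[
    T\leq 18\beta_0,\qquad
    \|\hat\tau\|_3^3=\tau^{*3}(0)\leq 1+T\leq 2,\qquad
    \|\hat J\hat\tau\|_3^3\leq 3\beta_0 .
\]
By Fourier inversion, H\"older's inequality and \eqref{e:wtau},
\begin{align*}
    \max_x W_k(x)&\leq\|\widehat{w_k\tau}\|_{3/2}\,\|\hat\tau\|_3
    \leq 100\,\psi(k),\\
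    (J*W_k)(0)&\leq\|\widehat{w_k\tau}\|_{3/2}\,\|\hat J\hat\tau\|_3
    \leq 100\,(3\beta_0)^{1/3}\psi(k).
\end{align*}
As $T<1$, the series \eqref{e:expansion} converges absolutely by \eqref{e:PiN},
and so $|\Pi|\leq\sum_{N\geq 1}\Pi^{(N)}$. We bound the first entry of
\eqref{e:f} with \eqref{e:PiN}. For the second we use \eqref{e:Pi1w} when $N=1$
and \eqref{e:PiNw} when $N\geq 2$. The result is
\[
    f(p)\leq\max\Big\{\sum_{N\geq 1}(18\beta_0)^N,\ \
    100\,(3\beta_0)^{1/3}+105\sum_{N\geq 2}N^2(18\beta_0)^{N-1}\Big\}.
\]
For $\beta_0=10^{-12}$ the right side is less than $0.015$, which proves
\eqref{e:boot}.

\subsection{Proof of Proposition~\ref{prop-f}}\label{sec-pf}

\subsubsection{The infrared bound}

We have $0<F(0)=1-s-\hat\Pi(0)$ and $|\hat\Pi(0)|\leq\frac1{20}$. Hence
$s\leq\frac{21}{20}$ and, since $0\leq\psi\leq 2$,
\[
    F(0)\geq\tfrac12F(0)\,\psi(k)\geq\tfrac12\big(\tfrac{19}{20}-s\big)\psi(k).
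\]
Also, by \eqref{e:F} and \eqref{e:f},
\[
    F(k)-F(0)=s\psi(k)+\sum_x w_k(x)\Pi(x)\geq\big(s-\tfrac1{20}\big)\psi(k).
\]
Adding the two bounds gives
\begin{equation}\label{e:IR}
    \psi(k)\,\hat\tau(k)\leq\frac{2}{s+\frac{17}{20}}<3 .
\end{equation}

\subsubsection{Proof of \eqref{e:T}--\eqref{e:Jtau}}

We separate the term $k=0$, and apply \eqref{e:IR} and \eqref{e:rw} to the
others, to obtain
\begin{equation}\label{e:JJ}
    \frac1V\sum_k\hat J(k)^2\hat\tau(k)^3
    \leq s^2\frac{\chi(p)^3}V+\frac{8s^2}{(s+\frac{17}{20})^3}\,\beta
    \leq 1.11\,\frac{\chi(p)^3}V+1.3\,\beta .
\end{equation}
For the last step, both coefficients increase with $s$ on $[0,\frac{21}{20}]$,
so it suffices to evaluate them at $s=\frac{21}{20}$. Since $|\hat J|\leq s$,
this implies \eqref{e:Jtau}.

By \eqref{e:onestep}, $\tau^{*m}\leq\tau^{*(m-1)}+J*\tau^{*m}$, where
$\tau^{*0}=\delta$. Since also $\tau\leq\tau^{*2}\leq\tau^{*3}$, it follows that
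\[
    \tau^{*m}\leq\delta+J*(\tau+\cdots+\tau^{*m})\leq\delta+mJ*\tau^{*3}
    \qquad(m=1,2,3).
\]
We take the first inequality with $m=3$, and insert the final bound for each of
$\tau$, $\tau^{*2}$ and $\tau^{*3}$. This gives
\[
    \tau^{*3}\leq\delta+3J+6\,J*J*\tau^{*3}.
\]
Now $J\leq s\beta$ by \eqref{e:rw}, and $J*J*\tau^{*3}$ is everywhere at most
the left side of \eqref{e:JJ}. Thus $T\leq(3.15+7.8)\beta+6.66\,\chi(p)^3/V$,
which implies \eqref{e:T}.

\subsubsection{Proof of \eqref{e:wtau}}

Let $g=J+\Pi$. Then $F(l)=1-\sum_x g(x)\cos(l\cdot x)$, and
$\sum_x w_k(x)|g(x)|\leq 2\psi(k)$ for all $k$. By the addition formula for the
cosine, $F(l\pm k)=F(l)+\alpha\pm\gamma$, where
\[
    \alpha=\sum_x g(x)\,w_k(x)\cos(l\cdot x),\qquad
    \gamma=\sum_x g(x)\sin(k\cdot x)\sin(l\cdot x).
\]
Clearly $|\alpha|\leq 2\psi(k)$. The Cauchy--Schwarz inequality and
$\sin^2\theta\leq 2(1-\cos\theta)$ give $\gamma^2\leq 16\,\psi(k)\psi(l)$, and
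so $\gamma^2\hat\tau(l)\leq 48\,\psi(k)$ by \eqref{e:IR}. Writing $F=F(l)$,
$\hat\tau=\hat\tau(l)$ and $\hat\tau_\pm=\hat\tau(l\pm k)$, we compute
\begin{equation}\label{e:second}
\begin{split}
    \widehat{w_k\tau}(l)=\hat\tau-\frac{\hat\tau_++\hat\tau_-}2
    &=\frac1F-\frac{F+\alpha}{(F+\alpha)^2-\gamma^2}
    =\frac{\alpha(F+\alpha)-\gamma^2}{F\,[(F+\alpha)^2-\gamma^2]}\\
    &=\alpha\,\hat\tau\,\frac{\hat\tau_++\hat\tau_-}2
      -\gamma^2\,\hat\tau\,\hat\tau_+\hat\tau_- .
\end{split}
\end{equation}
Therefore
\[
    |\widehat{w_k\tau}(l)|\leq\psi(k)
    \big[\hat\tau\hat\tau_++\hat\tau\hat\tau_-+48\,\hat\tau_+\hat\tau_-\big].
\]
As a function of $l$, each of the three products has $\frac32$-norm at most
$\|\hat\tau\|_3^2$, by the Cauchy--Schwarz inequality. This proves
\eqref{e:wtau}, and with it Proposition~\ref{prop-f}. \qed

\subsection{The triangle condition}

\begin{proof}[Proof of Theorem~\ref{thm-tc}]
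The function $f$ is continuous on $[0,p_c]$ and vanishes at $0$. By
\eqref{e:boot}, it takes no value in $(\frac1{40},\frac1{20}]$ there. Hence
$f(p)\leq\frac1{40}$ for all $p\leq p_c$. Proposition~\ref{prop-f} therefore
applies to every such $p$, and \eqref{e:T} is the assertion \eqref{e:main}.
\end{proof}

\end{document}
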